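\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\np}[1]{\langle #1\rangle}

\begin{document}

\title[Multiplier ideals and Monge-Amp\`ere equations]{Analytic multiplier ideals and Monge-Amp\`ere equations on the pseudo-effective boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a pseudo-effective class of numerical dimension $\nu$ on a compact K\"ahler manifold. We show that every non-zero $\alpha$-trivial closed positive $(\nu,\nu)$-current with no mass on pluripolar sets is, once normalized, the $\nu$-th power of a unique positive current in $\alpha$. This extends the Calabi-Yau theorem from big classes to the pseudo-effective boundary. It gives a geometric criterion for the multiplier ideals of the current of minimal singularities to equal Lehmann's diminished ideals; the criterion is also necessary when this current is $\mathcal{I}$-good. For a divisor with $\nu \leq \kappa+1$ we show that these multiplier ideals are either the asymptotic ideals or the diminished ideals.
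\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a pseudo-effective divisor on a smooth projective complex variety, and let $T_{min}$ be a positive current of minimal singularities in its numerical class. The multiplier ideal of $T_{min}$ governs the vanishing and extension theorems available for $L$, so one would like to compute it. It lies between two algebraic ideals:
\[
\J(\Vert L\Vert) \subset \J(T_{min}) \subset \J_{\sigma}(L).
\]
The diminished ideal $\J_{\sigma}(L)$ was introduced by Lehmann \cite{Leh}. He proved the second containment for most $L$ and reduced the general case to the strong openness conjecture, since established in \cite{GuZ}. The three ideals agree when $L$ is big, as predicted in \cite{DEL}, and more generally when $L$ is abundant. On the pseudo-effective boundary both containments can be strict, and \cite{Leh} asks for other geometric conditions that force $\J(T_{min})=\J_{\sigma}(L)$.

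To prove such an equality one must construct a current with mild singularities in a class that contains no K\"ahler current and perhaps no effective divisor. This has been done for nef adjoint divisors \cite{OAI}, and for certain curves of self-intersection zero by way of Ueda theory \cite{Koi, CFSTZ}. We give a construction that works in every dimension and numerical dimension and assumes nothing about $K_X$. The model is the pullback of a big and nef divisor by a fibration. We replace the fibers by an arbitrary closed positive current on which the class is trivial.

It is natural to work with a pseudo-effective class $\alpha$ on a compact K\"ahler manifold $(X,\omega)$ of dimension $n$. A positive current is \emph{non-pluripolar} if it has no mass on pluripolar sets. For nef $\alpha$, an \emph{$\alpha$-trivial current} of bidimension $(p,p)$ is a closed positive non-pluripolar current $\Theta$ with $\alpha\cdot\{\Theta\}\cdot\{\omega\}^{p-1}=0$. In general one uses a movable intersection number (Definition \ref{trivialdefn}).

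\begin{thrm} \label{main}
Let $\alpha$ be a pseudo-effective class of numerical dimension $\nu$. Let $\Theta$ be a non-zero $\alpha$-trivial current of bidegree $(\nu,\nu)$, rescaled so that $\int_X\Theta\wedge\omega^{n-\nu}=\np{\alpha^{\nu}}\cdot\{\omega\}^{n-\nu}$.
\begin{enumerate}
\item There is a unique closed positive current $T\in\alpha$ whose $\nu$-th non-pluripolar power satisfies
\[
\np{T^{\nu}}=\Theta .
\]
\item For every $c>0$ we have $\J(cT)=\J(cT_{min})=\J_{\sigma}(c\alpha)$.
\end{enumerate}
\end{thrm}

Thus for nef $\alpha$, every closed positive non-pluripolar current in the class $\alpha^{\nu}$ has a unique $\nu$-th root in $\alpha$, and all Lelong numbers of the root vanish. When $\nu=n$, part (1) is the generalization of Yau's theorem proved in \cite{BEGZ}. When $1<\nu<n$ the equation is an overdetermined system for a single function. To our knowledge it had been solved only when there is a fibration, so that one can work on the base, or a foliation that already carries a transverse K\"ahler metric \cite{EK}.

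\subsection{Analytically Abundant Classes}

Define
\begin{align*}
\kappa_{an}(\alpha) &= \max\{\,k \mid \np{T_{min}^{k}}\neq 0\,\},\\
n_{an}(\alpha) &= n-\max\{\,\mathrm{rank}(S)\mid S \textrm{ is $\alpha$-trivial of bidimension }(1,1)\,\}.
\end{align*}
The rank counts the tangent directions spanned by $S$; see Section \ref{numsection}. These are analytic versions of the Iitaka dimension and of the nef dimension of \cite{BCE}. The second is close in spirit to Eckl's numerically trivial foliations \cite{Eck}.

\begin{thrm} \label{equivalence}
Every pseudo-effective class satisfies $\kappa_{an}(\alpha)\leq\nu(\alpha)\leq n_{an}(\alpha)$, and the following conditions are equivalent.
\begin{enumerate}
\item $n_{an}(\alpha)=\nu(\alpha)$.
\item $\kappa_{an}(\alpha)=\nu(\alpha)$.
\item $\int_X\np{T_{min}^{k}}\wedge\omega^{n-k}=\np{\alpha^{k}}\cdot\{\omega\}^{n-k}$ for every $k$.
\item $\J(cT_{min})=\J_{\sigma}(c\alpha)$ for every $c>0$, and $T_{min}$ is $\mathcal{I}$-good.
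\end{enumerate}
\end{thrm}

We call such a class \emph{analytically abundant}. A current is $\mathcal{I}$-good when its multiplier ideals account for all of its loss of Monge-Amp\`ere mass (Definition \ref{gooddefn}); this holds for currents with analytic singularities. Theorem \ref{equivalence} is the analytic counterpart of the characterization of abundant divisors in \cite[Theorem 1.4]{Leh}.

Section \ref{examplesection} gives ways to check these conditions. For instance, let $f:X\to Y$ be a fibration of projective manifolds and $L$ a nef divisor with $L-f^{*}H$ pseudo-effective for some ample $H$. If $L$ is Hermitian semipositive on the fibers over a non-pluripolar subset of $Y$, then the Lelong numbers of $T_{min}$ vanish on all of $X$.

The theorem can also be applied when the containment is strict.

\begin{thrm} \label{dichotomy}
Let $L$ be a $\mathbb{Q}$-divisor on a smooth projective variety with $\kappa(L)\geq0$ and $\nu(L)\leq\kappa(L)+1$. Then either $\J(cT_{min})=\J(c\Vert L\Vert)$ for every $c>0$, or $\J(cT_{min})=\J_{\sigma}(cL)$ for every $c>0$.
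\end{thrm}

The bound on $\nu(L)$ is automatic when $\kappa(L)\geq n-2$. No purely algebraic condition can decide between the two cases: it follows from a theorem of Koike that they can be exchanged by an automorphism of $\mathbb{C}$ (Example \ref{galois}).

\subsection{Outline}

Put $p=n-\nu$. We smooth $\Theta$ and solve a Monge-Amp\`ere equation in the class $\alpha+\epsilon\{\omega\}$ with volume form proportional to the trace of the smoothing. Since $\Theta$ is $\alpha$-trivial, the solution has size $\epsilon$ in the $p$ directions of $\Theta$. Its volume has size $\epsilon^{p}$, so it cannot degenerate in the other $\nu$ directions. The pointwise inequality behind this estimate becomes an equality as $\epsilon\to0$, and the equality case is the full system $T^{\nu}=\Theta$.

Pairing Yau's theorem with a pointwise inequality against a test form is an idea of Chiose, Xiao and Popovici \cite{Chi,Xiao,Pop}, who used it to produce K\"ahler currents. Our proof of uniqueness adapts an envelope argument of Lu and Nguyen \cite{LN}. Section \ref{smoothingsection} controls the smoothing, Section \ref{masection} solves the equation, and Section \ref{idealsection} passes from masses to multiplier ideals.

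\begin{rmk}
We do not compute $\J(T_{min})$ for every class. In particular we give no necessary condition for equality when $T_{min}$ is not $\mathcal{I}$-good. We also do not study the regularity of the root $T$.
\end{rmk}

\section{Background}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$ and $\alpha$ is a pseudo-effective class. We write $\theta_u=\theta+dd^cu$ for a smooth closed real $(1,1)$-form $\theta$. Basic pluripotential theory can be found in \cite{GZ}.

Positivity of forms and currents means weak positivity. A positive current $\Xi$ of bidimension $(p,p)$ has trace measure $|\Xi|=\Xi\wedge\omega^{p}$ and mass $\M(\Xi)=\int_X|\Xi|$. Its coefficients are bounded by a constant times its trace. Positive currents in a cohomology class are understood to be closed.

\subsection{Non-pluripolar Products}

We write $\np{T_1\wedge\cdots\wedge T_k}$ for the non-pluripolar product of closed positive $(1,1)$-currents. Let $S$ be a closed positive non-pluripolar current of bidimension $(1,1)$. If $T=dd^c\varphi$ locally, then $\np{T\wedge S}$ is the measure that equals $dd^c\max(\varphi,-N)\wedge S$ on each set $\{\varphi>-N\}$ and has no mass on $\{\varphi=-\infty\}$.

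\begin{thrm}[\cite{BEGZ}, Section 1; \cite{Vu}, Theorem 1.1 and Section 3] \label{products}
These products are closed, positive, non-pluripolar, multilinear in the $(1,1)$-currents, and local in the plurifine topology. They are compatible when $S$ is itself a non-pluripolar product. Furthermore:
\begin{enumerate}
\item Their masses do not decrease when a $(1,1)$-current is replaced by a less singular one in the same class.
\item If $m$ is a non-pluripolar measure on an open set and $\np{T_i^n}\geq f_im$ there, then $\np{T_1\wedge\cdots\wedge T_n}\geq(f_1\cdots f_n)^{1/n}m$.
\end{enumerate}
\end{thrm}

We refer to (1) as monotonicity; it extends results of \cite{WN,DDL1}. The inequality (2) is local and goes back to \cite{Din}.

Suppose that $\{\theta\}$ is big, and put $\vol(u)=\int_X\np{\theta_u^n}$. For a $\theta$-psh function $\phi\leq0$, consider the largest $\theta$-psh function below $\min(\phi+C,0)$. Its regularized increasing limit as $C\to\infty$ is denoted $P[\phi]$.

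\begin{thrm}[\cite{DDL1}; \cite{DDL2}, Theorem A; \cite{DDL3}, Section 4] \label{ddl}
Let $u\leq w$ and $\phi,\phi_j\leq0$ be $\theta$-psh functions of positive volume.
\begin{enumerate}
\item $\np{\theta_{g}^n}\leq\np{\theta_w^n}$ on $\{g=w\}$ for every $\theta$-psh $g\leq w$.
\item If $b>1$ and $\vol(u)>(1-b^{-n})\vol(w)$, there is a largest $\theta$-psh function $g$ with $b^{-1}g+(1-b^{-1})w\leq u$. The measure $\np{\theta_g^n}$ is carried by the set where equality holds.
\item $\vol(P[\phi])=\vol(\phi)$. For each smooth $(n,n)$-form $m\geq0$ of this mass there is a $\theta$-psh $\psi\leq P[\phi]$ with $\sup\psi=0$ and $\np{\theta_\psi^n}=m$.
\item If the $P[\phi_j]$ decrease to $\phi$, then $\vol(\phi_j)\to\vol(\phi)$.
\end{enumerate}
\end{thrm}

\begin{lem} \label{envelopemass}
If $\vol(\phi)>0$ and $\psi\leq P[\phi]$ is $\theta$-psh, then $\M\np{\theta_\psi^k}\leq\M\np{\theta_\phi^k}$ for every $k$, and $\int\np{\theta_\psi\wedge S}\leq\int\np{\theta_\phi\wedge S}$.
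\end{lem}

\begin{proof}
For each $b>1$, Theorem \ref{ddl} (2) applied to $\phi\leq P[\phi]$ gives a $\theta$-psh $g$ with $\phi\geq b^{-1}g+(1-b^{-1})\psi$. Use monotonicity and multilinearity and let $b\to\infty$.
\end{proof}

The next two lemmas are well known; compare \cite{Ceg} and \cite{Bou1}.

\begin{lem} \label{cegrell}
Let $m$ be a finite non-pluripolar measure with compact support in a ball. If psh functions $\varphi_j$ converge in $L^1_{loc}$ to a psh function $\varphi$, they converge in $m$-measure. If they are uniformly bounded, they converge in $L^1(m)$.
\end{lem}

\begin{proof}
By truncation it suffices to treat the bounded case. Let $\varphi'$ be a weak cluster point in $L^2(m)$. Suitable convex combinations $\tilde\varphi_j$ of tails of the sequence converge to $\varphi'$ $m$-almost everywhere and to $\varphi$ in $L^1_{loc}$. Since $\limsup\tilde\varphi_j=\varphi$ outside a pluripolar set, $\varphi'=\varphi$ in $L^2(m)$. Hence $\int\varphi_j\,dm\to\int\varphi\,dm$. The same holds for $\max(\varphi_j,\varphi)$, and $|\varphi_j-\varphi|=2\max(\varphi_j,\varphi)-\varphi_j-\varphi$.
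\end{proof}

\begin{lem} \label{acpart}
Let $A$ be the absolutely continuous part of a closed positive $(1,1)$-current $T$. Then $A^k\leq\np{T^k}$ for every $k$. If $\np{T^n}$ is a smooth form $m$, then $A^n=m$ almost everywhere.
\end{lem}

\begin{proof}
Suppose $T$ has a bounded local potential. Its mollifications converge to $A$ almost everywhere and their $k$-th powers converge weakly to $T^k$, so the inequality follows from Fatou's lemma. The general case follows by truncation and plurifine locality.

For the second statement, Theorem \ref{products} (2) gives $A\wedge\beta^{n-1}\geq(m/\beta^n)^{1/n}\beta^n$ almost everywhere in a chart, simultaneously for a countable dense set of constant K\"ahler forms $\beta$, and hence for all of them. Taking $\beta=(A+\delta\omega)(x)$ yields $(A+\delta\omega)^n\geq m$ at almost every $x$. Let $\delta\to0$.
\end{proof}

\subsection{Numerical Invariants} \label{numsection}

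For $\eta>0$ let $T_\eta$ be a current of minimal singularities in $\alpha+\eta\{\omega\}$. By monotonicity $\M\np{T_\eta^k}$ decreases as $\eta\downarrow0$, to a limit
\[
a_k=\np{\alpha^k}\cdot\{\omega\}^{n-k}.
\]
Every positive $T\in\alpha$ satisfies $\M\np{T^k}\leq\M\np{T_{min}^k}\leq a_k$. The numerical dimension $\nu(\alpha)$ is the largest $k$ with $a_k>0$ \cite{BDPP}. In particular $\kappa_{an}(\alpha)\leq\nu(\alpha)$. We have $\nu(\alpha)=n$ exactly when $\alpha$ is big, and then $a_n=\int\np{T_{min}^n}$ \cite{Bou1,BEGZ}.

If $v$ is the order of vanishing along a prime divisor over $X$, let $v(T)$ be the generic Lelong number of the pullback of $T$ along that divisor. Set
\[
\sigma_v(\alpha)=\sup_{\eta>0}v(T_\eta),\qquad
\J_\sigma(c\alpha)=\bigcup_{s>0}\,\bigcap_{\eta>0}\J\big((1+s)cT_\eta\big),
\]
where the operations on ideals are taken on stalks. For a big divisor the minimal current computes the asymptotic valuations \cite{Bou2} and the asymptotic multiplier ideal \cite{Leh,GuZ}, so for divisors these are the invariants of \cite{Leh}. Strong openness \cite{GuZ} says that $\J(T)=\J((1+s)T)$ for small $s>0$. It gives $\J(cT)\subset\J_\sigma(c\alpha)$ for every positive $T\in\alpha$.

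\begin{defn} \label{trivialdefn}
A closed positive non-pluripolar current $\Theta$ of bidimension $(p,p)$ is \emph{$\alpha$-trivial} if $S=\Theta\wedge\omega^{p-1}$ satisfies
\[
\lim_{\eta\to0}\int_X\np{T_\eta\wedge S}=0 .
\]
When $p=0$ this last condition is empty.
\end{defn}

Comparing $T_\eta+C\omega$ with a K\"ahler form in its class shows that $\int\np{T_\eta\wedge S}\leq\{T_\eta\}\cdot\{S\}$. Equality holds if $\alpha$ is nef. So $\alpha\cdot\{S\}=0$ is always sufficient for $\alpha$-triviality, and it is necessary when $\alpha$ is nef.

A positive current of bidimension $(1,1)$ can be written $S=h|S|$, where $h(x)$ is a semipositive Hermitian form on $T_x^{*}X$. We define $\mathrm{rank}(S)$ to be the essential supremum of the rank of $h$, with $\mathrm{rank}(0)=0$.

\begin{lem} \label{rank}
For $p\geq1$, we have $\mathrm{rank}(S)\geq p$ iff there is a non-zero positive current $\Xi$ of bidimension $(p,p)$, not necessarily closed, with $\Xi\wedge\omega^{p-1}\leq S$.
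\end{lem}

\begin{proof}
Diagonalize $h(x)$ in an orthonormal frame. Where the density of $\Xi$ is non-zero it has a positive diagonal coefficient, and this contributes to $p$ diagonal coefficients of $\Xi\wedge\omega^{p-1}$. Conversely, a small multiple of $(\Lambda^ph)|S|$ has the required property.
\end{proof}

\section{Smoothing Currents} \label{smoothingsection}

Fix a finite cover of $X$ by coordinate balls, a subordinate partition of unity $\chi_i$, and radial mollifiers $\rho_r$. For a positive current $\Xi$ and small $r>0$ put
\[
\Xi_r=\sum_i\chi_i\,(\Xi*\rho_r),
\]
where the $i$-th convolution is taken in the $i$-th chart. The forms $\Xi_r$ are smooth and positive and converge to $\Xi$. They need not be closed when $\Xi$ is. In this section we show that this does no harm for non-pluripolar currents.

Let $S$ be a closed positive non-pluripolar current of bidimension $(1,1)$, let $\Omega$ be a K\"ahler form, and let $r_j\to0$. We write $u^{(N)}=\max(u,-N)$.

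\begin{lem} \label{boundedconv}
Let $u_j\to u$ be uniformly bounded $\Omega$-psh functions converging in $L^1$. Then
\[
\int_X|u_j-u|\,|S_{r_j}|\to0,\qquad u_jS_{r_j}\to uS,\qquad \Omega_{u_j}\wedge S_{r_j}\to\Omega_u\wedge S .
\]
\end{lem}

\begin{proof}
Work in a chart. The convolutions of $\max(u_j,u)$, $u_j$ and $u$ with $\rho_{r_j}$ all converge to $u$ in $L^1_{loc}$, and they become psh after adding a fixed smooth function. By Lemma \ref{cegrell}, $|u_j-u|*\rho_{r_j}\to0$ in $L^1_{loc}(|S|)$. By Fubini's theorem $(u_j-u)(S*\rho_{r_j})$ tends to $0$ in mass on compact sets. This proves the first statement.

For a test form $\gamma$, the forms $(u\gamma)*\rho_r$ converge to $u\gamma$ boundedly and at every point. Thus $u(S*\rho_r)\to uS$, and so $u_j(S*\rho_{r_j})\to uS$. Since $S*\rho_{r_j}$ is closed, applying $dd^c$ gives $dd^cu_j\wedge(S*\rho_{r_j})\to dd^cu\wedge S$. Now multiply by $\chi_i$ and sum.
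\end{proof}

Suppose next that $u_j\to u$ in $L^1$ are non-positive $\Omega$-psh functions, possibly unbounded. The function $u^{(N-1)}-u^{(N)}$ lies between the indicator functions of $\{u\leq-N\}$ and $\{u<1-N\}$. Hence Lemma \ref{boundedconv} gives
\begin{equation} \label{tight}
\limsup_{j}\,|S_{r_j}|(\{u_j\leq-N\})\leq|S|(\{u<1-N\}),
\end{equation}
and the right side tends to $0$ as $N\to\infty$. This applies also to the constant sequence $u$. Combining it with Lemma \ref{boundedconv} for the truncations, we get
\begin{equation} \label{inmeasure}
|S_{r_j}|(\{|u_j-u|\geq\delta\})\to0\qquad\textrm{for every }\delta>0 .
\end{equation}

\begin{lem} \label{leafwise}
Let $u_j\to u$ be non-positive $\theta$-psh functions converging in $L^1$, and let $\delta>0$. For each large $j$ there is a Borel set $G$ with
\[
|S_{r_j}|(X\setminus G)\leq\delta,\qquad \int_G\np{\theta_{u_j}}\wedge S_{r_j}\leq\int_X\np{\theta_u\wedge S}+\delta .
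\]
\end{lem}

\begin{proof}
Take $\Omega=C\omega$ with $-\Omega\leq\theta\leq\Omega$, and let $\delta'>0$. Choose $N$ and a compact set $K\subset\{u>1-N\}$ with $|S|(X\setminus K)<\delta'$. On $K$ the positive measure $\mu=\Omega_{u^{(N)}}\wedge S$ agrees with $\np{\theta_u\wedge S}+(\Omega-\theta)\wedge S$. Choose an open set $U\supset K$ with $\mu(\overline U)<\mu(K)+\delta'$, and put $G=U\cap\{u_j>-N\}$.

By weak convergence and \eqref{tight}, $|S_{r_j}|(X\setminus G)<2\delta'$ for large $j$. By plurifine locality
\[
\int_G\np{\theta_{u_j}}\wedge S_{r_j}\leq\int_{\overline U}\Omega_{u_j^{(N)}}\wedge S_{r_j}-\int_G(\Omega-\theta)\wedge S_{r_j}.
\]
By Lemma \ref{boundedconv} the upper limit of the right side is at most
\[
\mu(\overline U)-\int_X(\Omega-\theta)\wedge S+4C\delta'\leq\int_X\np{\theta_u\wedge S}+(1+4C)\delta' .
\]
It remains to take $\delta'$ small.
\end{proof}

\begin{lem} \label{limit}
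Let $\theta_j=\theta+t_j\omega$ with $t_j\to0$, and let $u_j\leq0$ be $\theta_j$-psh functions converging in $L^1$ to a $\theta$-psh function $u$. Let $\Gamma_j\to\Gamma$ be positive $(k,k)$-currents with
\[
\Gamma_j\leq\np{(\theta_j+dd^cu_j)^k},\qquad|\Gamma_j|\leq C|S_{r_j}| .
\]
Then $\Gamma\leq\np{\theta_u^k}$.
\end{lem}

\begin{proof}
On a small ball $B$, add uniformly convergent local potentials of the $\theta_j$ to obtain psh functions $\varphi_j\to\varphi$. By \eqref{inmeasure} there are positive $\delta_j\to0$ with $|S_{r_j}|(\{\varphi_j+\delta_j\leq\varphi\})\to0$.

Fix $N$. The functions $w_j=\max(\varphi_j+\delta_j,\varphi^{(N)})$ lie above $\varphi^{(N)}$ and converge to it in $L^1_{loc}$. So $(dd^cw_j)^k\to(dd^c\varphi^{(N)})^k$ by Bedford-Taylor theory (see \cite[Theorem 2.2]{Vu}). On the plurifine open set $O_j=\{\varphi_j+\delta_j>\varphi^{(N)}\}$ we have $(dd^cw_j)^k\geq\Gamma_j$. It follows that
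\[
(dd^c\varphi^{(N)})^k\geq\Gamma-R_N,
\]
where $R_N$ is a cluster point of $\one_{B\setminus O_j}\Gamma_j$. By \eqref{tight} the mass of $R_N$ tends to $0$ as $N\to\infty$. Restrict the inequality to $\{\varphi>-N\}$ and let $N\to\infty$. Since $|\Gamma|\leq C|S|$ has no mass on $\{\varphi=-\infty\}$, the lemma follows.
\end{proof}

\section{Monge-Amp\`ere Equations} \label{masection}

From now on $\theta$ represents $\alpha$, and $n=k+p$.

\subsection{A Pointwise Inequality}

Work at a point of $X$ and assume $p\geq1$. For a positive definite $(1,1)$-form $A$ and a non-zero positive $(k,k)$-form $\xi$, put
\[
Q(A,\xi)=\binom nk\,\frac{A^k\wedge\omega^p}{A^n}\left(\frac{A\wedge\xi\wedge\omega^{p-1}}{\xi\wedge\omega^p}\right)^{p}.
\]

\begin{lem} \label{pointwise}
We have $Q(A,\xi)\geq1$. If $Q(A,\xi)\to1$ along a sequence of such pairs, and $A^k$ and $\xi$ are rescaled to have trace $\omega^n$, then their difference tends to $0$.
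\end{lem}

\begin{proof}
Choose coordinates with $\omega=\sum e_i$ and $A=\sum\lambda_ie_i$, where $e_i=\sqrt{-1}\,dz_i\wedge d\bar z_i$ and $\lambda_1\leq\cdots\leq\lambda_n$. By homogeneity we may assume $\lambda_1\cdots\lambda_p=1$. For $|I|=p$ let $\lambda_I$ and $\bar\lambda_I$ be the product and the arithmetic mean of the $\lambda_i$ with $i\in I$. The numbers $w_I=p!\,(\xi\wedge\bigwedge_{i\in I}e_i)/(\xi\wedge\omega^p)$ are non-negative with sum $1$, and
\[
Q(A,\xi)=\Big(\sum_I\lambda_I^{-1}\Big)\Big(\sum_Iw_I\bar\lambda_I\Big)^p .
\]
Put $I_0=\{1,\ldots,p\}$. Since $\lambda_{I_0}=1$ and $\bar\lambda_I\geq\bar\lambda_{I_0}\geq1$, both factors are at least $1$.

The second statement is trivial if $k=0$, so let $k\geq1$ and suppose that $Q\to1$. The first factor shows that $\lambda_I\to\infty$ for $I\neq I_0$. Hence the rescaled $A^k$ tends to a multiple of $e_{p+1}\wedge\cdots\wedge e_n$. The second factor then shows that $w_I\to0$ for $I\neq I_0$.

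Let $\xi'$ be a limit of the rescaled $\xi$ in these coordinates, and let $h_{IJ}$ be its pairing with $dz_I\wedge d\bar z_J$. Then $h_{II}=0$ for $I\neq I_0$. Positivity is preserved by the substitutions $z_i\mapsto t_iz_i$, and the coefficients of a positive form are bounded by its trace. So $t_It_J|h_{IJ}|\leq Ct_{I_0}^2$ for all $t\in\mathbb{R}_{>0}^n$. This forces $h_{IJ}=0$ unless $I=J=I_0$, so $\xi'$ is also a multiple of $e_{p+1}\wedge\cdots\wedge e_n$.
\end{proof}

\subsection{Existence}

\begin{prop} \label{existence}
Let $p\geq1$. Let $S$ be a closed positive non-pluripolar current of bidimension $(1,1)$, and let $\Xi$ be a non-zero positive $(k,k)$-current with $\Xi\wedge\omega^{p-1}\leq S$. Suppose that $R_j\in\alpha+\eta_j\{\omega\}$ are positive currents, where $0\leq\eta_j\to0$, such that
\[
\int_X\np{R_j\wedge S}\to0,\qquad\M\np{R_j^k}\to a .
\]
\begin{enumerate}
\item $\M\np{R_j^{k+1}}\to0$.
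\item If $a>0$, there is a positive current $T\in\alpha$ with $\np{T^k}\neq0$.
\item If $a>0$ and $\Xi\wedge\omega^{p-1}=S$, we may choose $T$ so that $\np{T^k}\geq a\,\Xi/\M(\Xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Rescale $\Xi$ and $S$ so that $\M(\Xi)=1$. Put $s=\M(S)$ and $\xi_r=\Xi_r/\M(\Xi_r)$. In each chart $\omega(x)\leq(1+Cr)\omega(y)$ when $|x-y|<r$. It follows that
\begin{equation} \label{compare}
\xi_r\wedge\omega^{p-1}\leq(1+o(1))\,S_r\qquad\textrm{as }r\to0 .
\end{equation}

\emph{Step 1: approximate solutions.} Choose positive $\epsilon_j\to0$ with $\int\np{R_j\wedge S}=o(\epsilon_j)$. Put $\theta_j=\theta+(\eta_j+\epsilon_j)\omega$ and write $R_j+\epsilon_j\omega=\theta_j+dd^c\phi_j$ with $\phi_j\leq0$. The volume of $\phi_j$ is
\begin{equation} \label{volume}
V_j=\sum_{i=0}^n\binom ni\epsilon_j^{\,n-i}\,\M\np{R_j^i}>0 .
\end{equation}
Fix $j$. Theorem \ref{ddl} (3) gives $\theta_j$-psh functions $\psi_r\leq P[\phi_j]$ with $\sup\psi_r=0$ and
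\[
\np{(\theta_j+dd^c\psi_r)^n}=V_j\,|\xi_r| .
\]
Along some sequence $r\to0$ they converge in $L^1$ to a $\theta_j$-psh function $\psi\leq P[\phi_j]$. By Lemma \ref{envelopemass},
\[
\int_X\np{(\theta_j+dd^c\psi)\wedge S}\leq\int_X\np{R_j\wedge S}+\epsilon_js .
\]
Apply Lemma \ref{leafwise} to this sequence with $\delta=\epsilon_j^2$. We obtain a radius $r_j<1/j$ and a set $G_j$ for which its conclusions hold for $u_j:=\psi_{r_j}$.

Now let $j$ vary. Let $A_j$ be the absolutely continuous part of $\theta_j+dd^cu_j$, and let $m_j$ be the probability measure $|\xi_{r_j}|$. By Lemma \ref{acpart}, $A_j^n=V_jm_j$. In particular $A_j$ is positive definite $m_j$-almost everywhere. On the set where $\xi_{r_j}\neq0$ define functions $\ell_j$ and $q_j$ by
\[
A_j\wedge\xi_{r_j}\wedge\omega^{p-1}=\epsilon_j\ell_j\,m_j,\qquad A_j^k\wedge\omega^p=q_j\,m_j .
\]
Then
\begin{equation} \label{averages}
m_j(G_j)\to1,\qquad\int_{G_j}\ell_j\,dm_j\leq s+o(1),\qquad\int_Xq_j\,dm_j\leq a+o(1).
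\end{equation}
The first two statements follow from \eqref{compare} and the choice of $G_j$. For the third, Lemmas \ref{acpart} and \ref{envelopemass} bound the integral by $\M\np{(R_j+\epsilon_j\omega)^k}$, which tends to $a$.

\emph{Step 2: non-degeneracy.} Put $Q_j=Q(A_j,\xi_{r_j})\geq1$. By the definition of $Q$ and \eqref{volume},
\begin{equation} \label{identity}
q_j\ell_j^{\,p}=c_jQ_j,\qquad c_j:=\frac{V_j}{\binom nk\epsilon_j^{\,p}}\geq\M\np{R_j^k}+\frac{p\,\M\np{R_j^{k+1}}}{(k+1)\epsilon_j}.
\end{equation}
By \eqref{averages} and Chebyshev's inequality there is a constant $C$ such that, for large $j$, we have $q_j,\ell_j\leq C$ on a set $H_j\subset\{\xi_{r_j}\neq0\}$ with $m_j(H_j)\geq1/2$. Hence $c_j\leq C^{p+1}$, which proves (1).

Suppose that $a>0$. Then $a/(2C^p)\leq q_j\leq C$ on $H_j$ for large $j$. The currents $\one_{H_j}A_j^k$ thus have masses bounded away from $0$, and their traces are at most $2C|S_{r_j}|$. Pass to a subsequence along which they converge and $u_j\to u$ in $L^1$. Lemmas \ref{acpart} and \ref{limit} show that $T=\theta_u$ satisfies (2).

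\emph{Step 3: the equality case.} Under the assumptions of (3) we have $s=1$. By \eqref{identity} and the inequality of arithmetic and geometric means,
\[
1-o(1)\leq\Big(\frac{c_j}{a}\Big)^{\frac1{p+1}}\leq\Big(\frac{q_j}{a}\,\ell_j^{\,p}\Big)^{\frac1{p+1}}\leq\frac{q_j/a+p\,\ell_j}{p+1}.
\]
By \eqref{averages} the last term has integral at most $1+o(1)$ over $G_j$. So $c_j\to a$, and both means tend to $1$ in $L^1(G_j,m_j)$. We can therefore choose new sets $H_j\subset\{\xi_{r_j}\neq0\}$ with $m_j(H_j)\to1$ on which both means tend to $1$ uniformly. On these sets $q_j\to a$, $\ell_j\to1$ and $Q_j\to1$ uniformly.

By Lemma \ref{pointwise}, $\one_{H_j}(A_j^k-a\,\xi_{r_j})$ tends to $0$ in mass. Hence $\one_{H_j}A_j^k\to a\,\Xi$, and Lemma \ref{limit} gives $\np{\theta_u^k}\geq a\,\Xi$.
\end{proof}

\subsection{Uniqueness}

\begin{prop} \label{uniqueness}
Let $k=\kappa_{an}(\alpha)$ and $a=\M\np{T_{min}^k}$, and let $m$ be a non-pluripolar probability measure. There is at most one positive current $T\in\alpha$ with $\np{T^k}\wedge\omega^p=a\,m$.
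\end{prop}

\begin{proof}
Call a $\theta$-psh function $u$ a solution if $\theta_u$ satisfies the equation. We claim that if $u\leq w$ are solutions, there is a constant $c$ such that $u\geq w+c$ everywhere, with equality $m$-almost everywhere.

The claim implies the proposition. Indeed, a second application to the pair $w+c\leq u$ gives $u=w+c$. Given any solutions $u_1,u_2$, add a constant so that $m(\{u_1=u_2\})=0$ and put $w=\max(u_1,u_2)$. Plurifine locality gives $\np{\theta_w^k}\wedge\omega^p\geq a\,m$, and the left side has mass at most $a$. So $w$ is a solution, and each $u_i-w$ is constant.

To prove the claim, define for $(\theta+\epsilon\omega)$-psh functions $g$
\[
\MA_\epsilon(g)=\frac{\np{(\theta+\epsilon\omega+dd^cg)^n}}{\binom nk\,\epsilon^p\,a}.
\]
The non-pluripolar powers of $\theta_u$ and $\theta_w$ of degree greater than $k$ vanish. Hence $\MA_\epsilon(u)$ and $\MA_\epsilon(w)$ dominate $m$ and have masses tending to $1$ as $\epsilon\to0$.

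Fix $b>1$. For small $\epsilon$, Theorem \ref{ddl} (2) gives a largest $(\theta+\epsilon\omega)$-psh function $g_b$ with $b^{-1}g_b+(1-b^{-1})w\leq u$. Let $D$ be the set where equality holds. For $b'>b$ and smaller $\epsilon$, maximality gives $g_b\geq(b/b')g_{b'}+(1-b/b')w$. By monotonicity the mass of $\MA_\epsilon(g_b)$ is then at least $(1-b/b')^n$. As $b'$ is arbitrary,
\begin{equation} \label{fullmass}
\liminf_{\epsilon\to0}\int_X\MA_\epsilon(g_b)\geq1 .
\end{equation}

Put $m_\epsilon=\MA_\epsilon(u)$. Write $m=h\,m_\epsilon$, so that $0\leq h\leq1$ and $\int(1-h)\,dm_\epsilon\to0$. Theorem \ref{ddl} (1) gives $\MA_\epsilon(b^{-1}g_b+(1-b^{-1})w)\leq m_\epsilon$ on $D$. Thus $\MA_\epsilon(g_b)=f\,m_\epsilon$ for a function $f$ vanishing outside $D$, and Theorem \ref{products} (2) yields
\[
b^{-1}f^{1/n}+(1-b^{-1})h^{1/n}\leq1\qquad m_\epsilon\textrm{-almost everywhere on }D .
\]
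It follows that $f\leq\one_D+C_b(1-h)$, with $C_b$ independent of $\epsilon$. By \eqref{fullmass}, $m(D)\to1$ as $\epsilon\to0$.

For each $b$ now fix $\epsilon<1$ with $m(D)>1-1/b$. Along a sequence $b\to\infty$ the functions $g_b-\sup g_b$ converge in $L^1$, and so in $m$-measure by Lemma \ref{cegrell}. Thus
\[
\frac{g_b-w}{b}-\frac{\sup g_b}{b}\to0
\]
both in $L^1$ and in $m$-measure. Outside a pluripolar set we have $(g_b-w)/b\leq u-w$, with equality on $D$. Convergence in $m$-measure shows that $\sup g_b/b$ tends to a constant $c$ and that $u-w=c$ $m$-almost everywhere. Convergence in $L^1$ shows that $u\geq w+c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1):]
If $\nu=n$, then $\alpha$ is big and existence is \cite[Theorem A]{BEGZ}. Otherwise apply Proposition \ref{existence} (3) with $k=\nu$, $\Xi=\Theta$ and $R_j=T_{1/j}$. We obtain $T\in\alpha$ with $\np{T^\nu}\geq\Theta$. Equality holds because $\M\np{T^\nu}\leq a_\nu=\M(\Theta)$. In either case $\kappa_{an}(\alpha)=\nu$ and $\M\np{T_{min}^\nu}=a_\nu$, so $T$ is unique by Proposition \ref{uniqueness}.
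\end{proof}

There is a version of this statement for every class on the boundary.

\begin{thrm} \label{bijection}
Let $k=\kappa_{an}(\alpha)<n$ and $a=\M\np{T_{min}^k}$. Then $T\mapsto\np{T^k}$ is a bijection between
\begin{enumerate}
\item the positive currents $T\in\alpha$ with $\M\np{T^k}=a$, and
\item the closed positive non-pluripolar $(k,k)$-currents $\Theta$ of mass $a$ such that $S=\Theta\wedge\omega^{p-1}$ satisfies $\np{T_{min}\wedge S}=0$.
\end{enumerate}
\end{thrm}

\begin{proof}
The map is well defined because $\M\np{T_{min}\wedge T^k}\leq\M\np{T_{min}^{k+1}}=0$. It is injective by Proposition \ref{uniqueness}. It is surjective by Proposition \ref{existence} (3) with $R_j=T_{min}$ and a comparison of masses.
\end{proof}

\section{Analytic Multiplier Ideals} \label{idealsection}

For $\eta\geq0$ let $\varphi_\eta$ be the largest non-positive $(\theta+\eta\omega)$-psh function. We may take $\varphi_\eta$ as the potential of $T_\eta$, and $\varphi_0$ as that of $T_{min}$.

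\subsection{Currents of Full Mass}

\begin{prop} \label{masstoideal}
Let $\nu=\nu(\alpha)$, and let $T\in\alpha$ be a positive current with $\M\np{T^\nu}=a_\nu$. Then for every $k$, every divisorial $v$ and every $c>0$,
\[
\M\np{T^k}=a_k,\qquad v(T)=\sigma_v(\alpha),\qquad\J(cT)=\J_\sigma(c\alpha).
\]
\end{prop}

\begin{proof}
Write $T=\theta_u$ with $u\leq0$. For $0<\eta<\epsilon$, view $u\leq\varphi_\eta$ as $(\theta+\epsilon\omega)$-psh functions. Then
\[
\vol(u)\geq\binom n\nu\epsilon^{n-\nu}a_\nu,\qquad\lim_{\eta\to0}\vol(\varphi_\eta)=\sum_{i\leq\nu}\binom ni\epsilon^{n-i}a_i .
\]
The ratio of the two right sides tends to $1$ as $\epsilon\to0$. Given $b>1$, we can thus choose $\eta<\epsilon<1/b$ so that Theorem \ref{ddl} (2) applies. It gives a $(\theta+\epsilon\omega)$-psh function $g$ with
\begin{equation} \label{lowerbound}
u\geq b^{-1}g+(1-b^{-1})\varphi_\eta\geq b^{-1}g+\varphi_\eta .
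\end{equation}
By monotonicity $\M\np{(T+\epsilon\omega)^k}\geq(1-b^{-1})^ka_k$. Since $v$ is bounded on the positive currents in $\alpha+\{\omega\}$, we also have $v(T)\leq C/b+\sigma_v(\alpha)$ with $C$ independent of $b$. The opposite inequalities $\M\np{T^k}\leq a_k$ and $v(T)\geq\sigma_v(\alpha)$ always hold, so letting $b\to\infty$ proves the first two statements.

Let $f$ be a germ in $\J_\sigma(c\alpha)$. For some $s>0$ it lies in $\J((1+s)cT_\eta)$ for all $\eta$. By Skoda's theorem there is a $\gamma>0$ such that $e^{-2\gamma g}$ is integrable for every $(\theta+\omega)$-psh $g$. Choose $b$ with $c(1+s)<\gamma sb$. Then \eqref{lowerbound} and H\"older's inequality with exponents $1+s$ and $(1+s)/s$ show that $|f|^2e^{-2cu}$ is locally integrable. So $f\in\J(cT)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2):]
By part (1), Proposition \ref{masstoideal} applies to both $T$ and $T_{min}$.
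\end{proof}

\begin{defn}[\cite{DX}, \cite{Xia}] \label{gooddefn}
A closed positive $(1,1)$-current $T$ is \emph{$\mathcal{I}$-good} if $\int\np{R^n}\leq\int\np{(T+\omega)^n}$ for every positive current $R\in\{T+\omega\}$ such that $\J(cR)=\J(cT)$ for all $c>0$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{equivalence}:]
Write $\nu=\nu(\alpha)$. Suppose that $S$ is $\alpha$-trivial of rank $p\geq1$. Take $\Xi$ from Lemma \ref{rank} and apply Proposition \ref{existence} with $R_j=T_{1/j}$. Part (1) gives $\M\np{T_{1/j}^{\,n-p+1}}\to0$. The same argument applies with $p$ replaced by any $p'\in\{1,\ldots,p\}$, so $a_i=0$ for all $i>n-p$. This proves $\nu\leq n_{an}(\alpha)$. If $p=n-\nu$, then part (2) gives $\kappa_{an}(\alpha)=\nu$. As condition (2) is automatic when $\nu=n$, we have shown (1) $\Rightarrow$ (2).

Assume (2). The current $\Theta=\np{T_{min}^\nu}$ is non-zero. It is $\alpha$-trivial, since for $\nu<n$ monotonicity gives $\M\np{T_\eta\wedge T_{min}^\nu}\leq\M\np{T_\eta^{\nu+1}}\to0$. Lemma \ref{rank} now yields (1). Theorem \ref{main} (1) shows that $\M\np{T_{min}^\nu}=a_\nu$, and Proposition \ref{masstoideal} yields (3). Clearly (3) $\Rightarrow$ (2).

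It remains to compare (3) and (4). We take volumes and envelopes with respect to $\theta+\omega$. Then
\[
\vol(\varphi_0)=\sum_k\binom nk\M\np{T_{min}^k},\qquad\lim_{\eta\to0}\vol(\varphi_\eta)=\sum_k\binom nka_k ,
\]
so (3) is equivalent to the equality of these two numbers.

Assume (3). The ideals agree by Proposition \ref{masstoideal}. Let $R$ be as in Definition \ref{gooddefn} for $T=T_{min}$. Given $0<\eta<1$, Demailly approximation \cite{Dem} provides for large $l$ a positive current in $\alpha+\eta\{\omega\}$ with the singularities of $\J(lT_{min})^{1/l}$. Since $\J(lR)=\J(lT_{min})$, the same approximation theorem shows that this current is less singular than $R$. Hence so is $T_\eta$, and $\int\np{R^n}\leq\vol(\varphi_\eta)$. Letting $\eta\to0$ proves (4).

Assume (4). As $\eta\downarrow0$ the envelopes $P[\varphi_\eta]$ decrease to a function $\phi\geq\varphi_0$. By Theorem \ref{ddl} (4), $\vol(\phi)=\lim\vol(\varphi_\eta)$. Strong openness for increasing sequences \cite{GuZ} gives $\J(cP[\varphi_\eta])=\J(c\varphi_\eta)$ for all $c$. So for small $s>0$
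\[
\J(c\varphi_0)\subset\J(c\phi)=\J((1+s)c\phi)\subset\J_\sigma(c\alpha)=\J(c\varphi_0).
\]
Since $T_{min}$ is $\mathcal{I}$-good, $\vol(\phi)\leq\vol(\varphi_0)$. This proves (3).
\end{proof}

\subsection{Horizontal Fixed Parts}

A class that is not analytically abundant may become so after a divisor is removed.

\begin{prop} \label{horizontal}
Let $k=\kappa_{an}(\alpha)<n$. Suppose that $\alpha$ contains a current $[D]+\gamma$, where $D$ is an effective $\mathbb{R}$-divisor and $\gamma$ is a smooth closed semipositive form with $\gamma^k\neq0$. Let $D_h$ be the part of $D$ supported on the components $E$ with $\int_E\gamma^k\wedge\omega^{n-k-1}>0$. Then $\alpha-\{D_h\}$ is analytically abundant, and for every divisorial $v$
\[
v(T_{min})=v(D_h)+\sigma_v(\alpha-\{D_h\}).
\]
\end{prop}

\begin{proof}
Put $S=\gamma^k\wedge\omega^{n-k-1}$. The potential of $T_{min}$ is locally bounded outside $D$, so $T_{min}=\np{T_{min}}+[D']$ with $0\leq D'\leq D$. By monotonicity both $\int\np{T_{min}}\wedge S$ and $\int\gamma\wedge S$ are at most $\M\np{T_{min}^{k+1}}=0$. Hence $\int_{D'}S=\alpha\cdot\{S\}=\int_DS$, which forces $D'\geq D_h$.

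It follows that $T_{min}-[D_h]$ is a positive current of minimal singularities in $\beta=\alpha-\{D_h\}$. Since $\beta\cdot\{S\}=0$, the form $\gamma^k$ is $\beta$-trivial. Thus $k\leq\kappa_{an}(\beta)\leq\nu(\beta)\leq n_{an}(\beta)\leq k$. We conclude by Theorem \ref{equivalence} and Proposition \ref{masstoideal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}:]
Choose a smooth model $\pi:X'\to X$ carrying the Iitaka fibration $f:X'\to Y$, with $Y$ smooth and $\pi^*L\sim_{\mathbb{Q}}f^*H+D$ for an ample $\mathbb{Q}$-divisor $H$ and an effective $D$. The current $\pi^*T_{min}$ has minimal singularities, and $\kappa_{an}(\pi^*L)=\kappa_{an}(L)$. Let $\gamma$ be the pullback of a K\"ahler form in $c_1(H)$. The current $[D]+\gamma$ shows that $\kappa(L)\leq\kappa_{an}(L)$.

If $\kappa_{an}(L)=\nu(L)$, Theorem \ref{equivalence} gives the second alternative. Otherwise $\kappa_{an}(L)=\kappa(L)<n$, and Proposition \ref{horizontal} applies on $X'$, where $D_h$ is the part of $D$ dominating $Y$. The divisor $\pi^*L-D_h$ has Iitaka fibration $f$ and is $\mathbb{Q}$-linearly trivial on its general fiber. So it is abundant, and its $\sigma$-valuations equal its asymptotic valuations \cite[Section 6.3]{Leh}. Therefore
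\[
v(T_{min})=v(D_h)+v(\Vert\pi^*L-D_h\Vert)\geq v(\Vert L\Vert)
\]
for every divisorial $v$.

Put $\mathfrak{q}=\J(cT_{min})$ and choose $s>0$ with $\mathfrak{q}=\J((1+s)cT_{min})$. Let $A_X(v)$ be the log discrepancy. Integrability near a general point of the divisor defining $v$ gives
\[
v(\mathfrak{q})+A_X(v)\geq(1+s)c\,v(T_{min})\geq(1+s)c\,v(\Vert L\Vert).
\]
By \cite[Section 2]{JM} the threshold $\mathrm{lct}^{\mathfrak{q}}(\Vert L\Vert)$ is the infimum of $(v(\mathfrak{q})+A_X(v))/v(\Vert L\Vert)$ over divisorial $v$. It is thus greater than $c$, which means that $\mathfrak{q}\subset\J(c\Vert L\Vert)$. The reverse containment always holds.
\end{proof}

\section{Examples} \label{examplesection}

\subsection{Holomorphic Forms}

The first criterion involves only the cohomology ring of $X$ and its Hodge decomposition.

\begin{cor}
Let $\alpha$ be a nef class of numerical dimension $\nu$. Suppose that $\alpha\cdot\{\tau\}=0$ for a non-zero holomorphic $\nu$-form $\tau$. Then $\alpha$ contains a positive current $T$ with zero Lelong numbers such that $\np{T^\nu}$ is a positive multiple of $(\sqrt{-1})^{\nu^2}\tau\wedge\bar\tau$.
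\end{cor}

\begin{proof}
This form is smooth, closed, positive and $\alpha$-trivial. Apply Theorem \ref{main} and Proposition \ref{masstoideal}.
\end{proof}

Condition (2) of Theorem \ref{equivalence} gives a local criterion as well. It holds as soon as one positive current in $\alpha$ is smooth of rank $\nu(\alpha)$ on some non-empty open set, however singular it is elsewhere.

\subsection{Fibrations}

A class containing a smooth semipositive form is analytically abundant. The next theorem shows that it can be enough to have such forms on a small set of fibers, for instance over a real arc in a curve. No compatibility between the forms is required.

\begin{thrm}
Let $f:X\to Y$ be a surjective map of compact K\"ahler manifolds with connected fibers. Let $\alpha$ be a nef class such that $\alpha-f^*\beta$ is pseudo-effective for some K\"ahler class $\beta$. Suppose that $\alpha|_{X_y}$ is analytically abundant for a non-pluripolar set of regular values $y$. Then $\alpha$ is analytically abundant. In particular all Lelong numbers of $T_{min}$ vanish.
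\end{thrm}

\begin{proof}
Let $d=\dim Y$, let $e$ be the numerical dimension of $\alpha$ on the smooth fibers, and put $p=n-d-e$. Replacing one factor at a time gives
\[
\alpha^{d+e}\cdot\{\omega\}^p\geq\alpha^e\cdot(f^*\beta)^d\cdot\{\omega\}^p>0 .
\]
So $\nu(\alpha)\geq d+e$. If $p=0$ then $\alpha$ is big, and we may assume $p\geq1$.

For a regular value $y$ let $u_y$ be the largest non-positive $\theta|_{X_y}$-psh function. View $\Theta_y=\np{(\theta|_{X_y}+dd^cu_y)^e}$ as a closed positive current of bidimension $(p,p)$ on $X$. Comparing with K\"ahler forms in $\alpha+\eta\{\omega\}$ by monotonicity, we see that the $\Theta_y$ have bounded masses and that $\alpha\cdot\{\Theta_y\}\cdot\{\omega\}^{p-1}=0$.

By compactness and Hartogs' lemma the function $x\mapsto u_{f(x)}(x)$ is upper semicontinuous. In local product coordinates $\Theta_y$ is obtained from it by truncation, mollification and limits, so $y\mapsto\Theta_y$ is Borel. The set $\{y\mid\Theta_y\neq0\}$ is then Borel and non-pluripolar. It therefore carries a non-pluripolar probability measure $\mu$. Put $\Theta=\int\Theta_y\,d\mu(y)$.

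A pluripolar subset of $X$ lies in $\{g=-\infty\}$ for a quasi-psh function $g$. Restricting $g$ to local sections of $f$ shows that the regular values $y$ with $g|_{X_y}\equiv-\infty$ form a pluripolar set. Hence $\Theta$ is non-pluripolar. It is thus a non-zero $\alpha$-trivial current, and $n_{an}(\alpha)\leq d+e\leq\nu(\alpha)$. Now apply Theorem \ref{equivalence}.
\end{proof}

The hypothesis on the fibers is automatic when they are complex tori, since every nef class on a torus contains a constant semipositive form.

\subsection{Rational Surfaces}

\begin{exmple} \label{galois}
Let $C_0\subset\mathbb{P}^2$ be a nodal cubic over $\mathbb{Q}$ whose smooth locus is identified with $\mathbb{G}_m$, with a flex as origin. Blow up nine distinct points $t_1,\ldots,t_9\in\mathbb{C}^*$ and let $C$ be the strict transform. Its normal bundle corresponds to $\lambda=(t_1\cdots t_9)^{-1}$ in $\mathrm{Pic}^0(C)=\mathbb{C}^*$. If $\lambda$ is not a root of unity, then $C$ is nef with $\kappa(C)=0$ and $\nu(C)=1$.

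By \cite[Theorem 1.1]{Koi}, if $|\lambda|=1$ and $\lambda$ is Diophantine then $\mathcal{O}_X(C)$ is semipositive, so $\J(T_{min})=\J_\sigma(C)=\mathcal{O}_X$. If $|\lambda|\neq1$, the same theorem gives $T_{min}=[C]$, so $\J(T_{min})=\J(\Vert C\Vert)=\mathcal{O}_X(-C)$.

Almost every point of the unit circle is both Diophantine and transcendental, and an automorphism of $\mathbb{C}$ carries such a point off the circle. The two cases of Theorem \ref{dichotomy} therefore occur for pairs $(X,C)$ that are isomorphic as abstract schemes. Any criterion for $\J(T_{min})=\J_\sigma(L)$ that covers these surfaces must use the complex topology, as Theorem \ref{equivalence} does.
\end{exmple}

\end{document}
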